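\documentclass[12pt, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{stheorem}{Theorem}[section]
\newtheorem{slemma}[stheorem]{Lemma}
\newtheorem{sproposition}[stheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{sremark}[stheorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\gH}{\mathfrak{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Isomext}{Isomext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\title[Weights and linearity]{How weights decide whether a reductive group scheme is linear}
\author{Claude}
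\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gille's theorem that a reductive group scheme of
constant type, over an arbitrary base, is linear exactly when its radical is
isotrivial. The weights of a faithful representation of the radical cut out a
finite \'etale cover of the base over which the group becomes an inner form.
\end{abstract}

\maketitle

\section{Introduction}

We work over an arbitrary scheme $S$. An $S$--group scheme $\gG$ is called
\emph{linear} if there is a group monomorphism $\gG \to \GL(\cE)$ for some vector
bundle $\cE$ on $S$. Affine algebraic groups over a field are linear, but over a
general base even a torus need not be. Grothendieck proved, for $S$ locally
noetherian, that a linear torus of constant rank is \emph{isotrivial}, meaning
split by a finite \'etale cover, and he exhibited tori which are not isotrivial
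\cite[XI.4.6, X.1.6]{SGA3}.

From now on $\gG$ is reductive and of constant type. Thus it is \'etale locally
isomorphic to $G_S$ for a Chevalley group scheme $G$ over $\ZZ$. Under additional
hypotheses, faithful representations of $\gG$ were constructed by Raynaud
\cite[VI$_B$]{SGA3}, Thomason \cite[\S 3]{T} and Margaux \cite{M}. The general
criterion is due to Gille \cite[Theorem 1.1]{G1}.

\begin{stheorem}\label{thm_short}
These two conditions are equivalent:

\smallskip
(i) the radical $\rad(\gG)$ is an isotrivial torus;

\smallskip
(ii) the group scheme $\gG$ is linear.

\smallskip
\noindent For affine $S$, they are also equivalent to:

\smallskip
(ii') $\gG$ is isomorphic to a closed subgroup scheme of $\GL_{n,S}$ for some $n \geq 1$.
\end{stheorem}

Our purpose is to give a simpler proof of this result and of its complete form
\cite[Theorem 4.1]{G1}, which is Theorem \ref{thm_complete} below. The proof in
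\cite{G1} is the only one we know in this generality; the recent paper \cite{G2}
still relies on it.

The longest part of that proof produces a finite \'etale cover over which a
linear $\gG$ becomes an inner form of $G$. It has two stages. The first splits
the radical: its centralizer in an Azumaya algebra is shown to be separable, the
centre of this centralizer is split by a cover, and the structure theory of
subgroups of split tori is applied. The second constructs a further cover from
the classification of forms of $G$ with trivialized radical
\cite[XXIV.2.16]{SGA3}.

We replace both stages by one observation (Proposition \ref{prop_weights}). Each
point of the $\Out(G)$--torsor attached to $\gG$ assigns a finite set of weights
to a faithful representation of the radical, and this set has a finite stabilizer
in $\Out(G)$. Choose one set in every orbit. The points which give a chosen set
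then form the required cover. No algebras are needed, the radical does not have
to be split first, and there is no reduction to a connected or noetherian base.

Extracting finiteness from weights is an old idea for tori. The weight grading is
used in \cite[Proposition 3.2]{G1} to compute the centralizer, and a closely
related result is that of Zhao \cite[\S 3.1]{Z}: under a noetherian hypothesis, a
torus acts on vector bundles through its maximal isotrivial quotient. What we add
is the direct construction of the cover inside the torsor.

To pass from this cover back to a representation we follow Gille's plan, which is
to twist an equivariant representation of $G$ and push it forward. We prove both
steps, in a form that gives closed immersions at once. Where \cite{G1} quotes
\cite[1.4.5]{BT} for the linearity of $G \rtimes G_{ad}$, we apply the textbook
argument with the regular representation to $G$ itself. Apart from descent, the
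proof uses only the facts (a)--(d) recalled in the next section.

\section{Definitions and standard facts}

\subsection{Conventions}
A vector bundle is a locally free module of finite rank, and a finite \'etale
cover is a finite \'etale surjective morphism. Ranks and degrees are only assumed
locally constant (but see Remark \ref{rem_rank}). An \emph{embedding} is a
homomorphism $\gH \to \GL(\cE)$ which is a closed immersion.

Sheaves and torsors are taken for the \'etale topology, and groups act on torsors
from the right. A torsor is \emph{isotrivial} if it has a section over some finite
\'etale cover of $S$. We write ${}^F\!X$ for the twist of $X$ by a torsor $F$.

\subsection{Modules}
We use two elementary facts.

\smallskip
\noindent (a) Let $D(M)$ be the diagonalizable $\ZZ$--group scheme with character
group $M$. An action of $D(M)_Y$ on a quasi-coherent $\cO_Y$--module amounts to an
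$M$--grading, the action in degree $m$ being through the character $m$
\cite[I.4.7.3]{SGA3}.

\smallskip
\noindent (b) If $H$ is a flat affine $\ZZ$--group scheme, every finite subset of an
$H$--module lies in an $H$--submodule which is finitely generated over $\ZZ$
\cite[\S 1.5]{S}.

\subsection{Forms of a Chevalley group}
We fix a pinning of $G$, with maximal torus $T$ and cocharacter lattice $X_*(T)$.

\smallskip
\noindent (c) The centre $Z$ of $G$ is diagonalizable. The radical of a reductive group
scheme is its maximal central torus, and its formation commutes with base change.
The radical $R$ of $G$ is the split subtorus of $T$ whose cocharacters are those
orthogonal to all roots \cite[XXII.4.1, 4.3.6]{SGA3}.

\smallskip
\noindent (d) We have $\Aut(G) = G_{ad} \rtimes \Gamma_\ZZ$, where $G_{ad}=G/Z$ acts by
inner automorphisms and $\Gamma$ is the abstract group of automorphisms preserving
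the pinning. In particular $\Out(G)=\Gamma_\ZZ$. The group $\Gamma$ acts faithfully on
$X_*(T)$ and permutes the simple coroots \cite[XXIV.1.3]{SGA3}.

\smallskip
The group $\gG$ is the twist of $G$ by the $\Aut(G)$--torsor $P=\Isom(G_S,\gG)$, and
$\Isomext(G_S,\gG)$ is by definition the $\Gamma$--torsor $F=P/G_{ad}$. Inner
automorphisms are trivial on $R$, so
\begin{equation}\label{eq_rad}
\rad(\gG) \cong {}^F\!R .
\end{equation}
If $F$ has a section over an $S$--scheme $Y$, the preimage of this section in $P_Y$ is
a $G_{ad}$--torsor $Q$, and $\gG_Y \cong {}^Q G$ is an inner form of $G$.

\subsection{Direct sums and direct images}
Part (2) of the next lemma is the analogue for embeddings of \cite[Lemma 2.3]{G1}.

\begin{slemma}\label{lem_push}
Let $\gH$ be a group scheme over $S$.

\smallskip
\noindent (1) The direct sum of an embedding of $\gH$ and of any representation of
$\gH$ on a vector bundle is an embedding.

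\smallskip
\noindent (2) If $p: S' \to S$ is a finite \'etale cover and $\gH_{S'} \to \GL(\cE')$ is
an embedding, then so is the induced representation $\gH \to \GL(p_*\cE')$.
\end{slemma}

\begin{proof}
(1) A morphism $\gH \to \GL(\cE_1) \times_S \GL(\cE_2)$ whose first component is a
closed immersion is a closed immersion, since $\GL(\cE_2)$ is separated over $S$. The
product is closed in $\GL(\cE_1 \oplus \cE_2)$.

\smallskip
\noindent (2) Here $h \in \gH(Y)$ acts on the vector bundle $(p_*\cE')_Y$ through its
image in $\gH(Y \times_S S')$. The claim is \'etale local on $S$, so we may take $S'$
to be a disjoint union of $d \geq 1$ copies of $S$. The representation is then a
direct sum of $d$ embeddings, and (1) applies.
\end{proof}

\section{Twisted diagonalizable groups}

\begin{sproposition}\label{prop_weights}
Let $D=D(M)$ with $M$ finitely generated, let $\Gamma$ be any abstract group acting
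on $D$ with finite kernel, and let $F$ be a $\Gamma$--torsor over $S$. If ${}^F\!D$ is
linear, then $F$ is isotrivial.
\end{sproposition}

\begin{proof}
The group $\Gamma$ acts from the right on $M=\Hom(D,\GG_m)$ by
$m\gamma = m \circ \gamma$, and hence on the set $\Sigma$ of finite generating subsets
of $M$. The stabilizer $\Gamma_W$ of each $W \in \Sigma$ is finite, because an element
fixing $W$ pointwise acts trivially on $D$. Choose $\Sigma_0 \subset \Sigma$ containing
exactly one element of each orbit.

Let $\rho: {}^F\!D \to \GL(\cE)$ be a monomorphism. A section $x \in F(Y)$ gives an
isomorphism $i_x: D_Y \to ({}^F\!D)_Y$. By (a), the representation $\rho \circ i_x$ is a
decomposition $\cE_Y=\bigoplus_{m \in M} \cE_{x,m}$ into vector bundles. For $y \in Y$, put
\[
w(x)(y)=\{\, m \in M \mid \cE_{x,m} \otimes \kappa(y) \neq 0 \,\}.
\]
This set is finite and locally constant in $y$, since the ranks of the $\cE_{x,m}$
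are locally constant and add up to that of $\cE_Y$. It generates $M$: if $M'$ is the
subgroup it generates, then $D(M/M')_{\kappa(y)}$ acts trivially on
$\cE \otimes \kappa(y)$, so $M'=M$. The construction commutes with base change, and
$i_{x\gamma}=i_x \circ \gamma$ gives $w(x\gamma)=w(x)\gamma$. We have therefore defined a
$\Gamma$--equivariant map from $F$ to a constant sheaf,
\[
w: F \longrightarrow \Sigma_S .
\]

Consider the subsheaf $S'=w^{-1}(\Sigma_0)$ of $F$. Each point of $S$ has an \'etale
neighbourhood $U$ with a section $x \in F(U)$ such that $w(x)$ is constant, say equal
to $W$. After replacing $x$ by a translate we have $W \in \Sigma_0$. For
$\gamma \in \Gamma$, the set $w(x\gamma)=W\gamma$ lies in $\Sigma_0$ if and only if
$\gamma \in \Gamma_W$. So the isomorphism $\Gamma_U \to F_U$, $\gamma \mapsto x\gamma$,
identifies $(\Gamma_W)_U$ with $S'_U$. As $\Gamma_W$ is finite and nonempty, descent
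shows that $S'$ is represented by a finite \'etale cover of $S$. The inclusion
$S' \subset F$ is a section of $F$ over this cover.
\end{proof}

\begin{sremark}
Taking $\Gamma=\Aut(D)$ shows that a linear form of $D$ is isotrivial. The converse
follows from Lemma \ref{lem_push}.(2). This recovers the extension of Grothendieck's
criterion to an arbitrary base obtained in \cite[Theorem 3.3]{G1}.
\end{sremark}

\section{Reductive groups}

We return to the notation of \S 2.3. Recall that $\gG$ is a form of $G$ and that
$F=\Isomext(G_S,\gG)$.

\begin{slemma}\label{lem_inner}
For every $G_{ad}$--torsor $Q$ over a scheme $Y$, the inner form ${}^Q G$ admits an
embedding.
\end{slemma}

\begin{proof}
Let $G \times G$ act on the coordinate ring $\ZZ[G]$ by
$((a,b)f)(x)=f(a^{-1}xb)$. By (b), there is a $(G \times G)$--submodule $V$ which is
finitely generated over $\ZZ$ and generates $\ZZ[G]$ as a ring. It is torsion free,
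hence free. Write $\rho(g)$ and $c(h)$ for the actions of $(1,g)$ and $(h,h)$ on $V$.

Every $f \in V$ is a matrix coefficient of $\rho$, because $f(g)=(\rho(g)f)(1)$. Hence
$\rho: G \to \GL(V)$ is surjective on coordinate rings, and is an embedding.

The diagonal action of $Z$ is trivial on $\ZZ[G]$, and so on $V$, as $Z$ is flat. Thus
$c$ factors through $G_{ad}$. The identity $c(h)\rho(g)c(h)^{-1}=\rho(hgh^{-1})$ says
that $\rho$ is $G_{ad}$--equivariant. Twisting by $Q$ gives a homomorphism
${}^Q G \to \GL({}^Q V)$, where ${}^Q V$ is a vector bundle on $Y$. It is \'etale locally
isomorphic to a base change of $\rho$, so it is an embedding.
\end{proof}

We can now prove Gille's theorem in its complete form, which contains Theorem
\ref{thm_short}.

\begin{stheorem}\label{thm_complete}
These four conditions are equivalent:

\smallskip
(i) $\rad(\gG)$ is isotrivial;

\smallskip
(ii) $\Isomext(G_S,\gG)$ is isotrivial;

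\smallskip
(iii) $\gG$ is linear;

\smallskip
(iv) $\rad(\gG)$ is linear.

\smallskip
\noindent When they hold, $\gG$ and $\rad(\gG)$ admit embeddings. If moreover $S$ is
affine, they admit embeddings into $\GL_{n,S}$ for some $n \geq 1$.
\end{stheorem}

\begin{proof}
$(iv) \Longrightarrow (ii)$. By \eqref{eq_rad} and Proposition \ref{prop_weights}, it
suffices to check that $\Gamma$ acts on $R$ with finite kernel. (This finiteness is
classical, compare \cite[XXIV.2.16]{SGA3}.) The Cartan matrix is invertible over $\QQ$,
so by (c) the space $X_*(T) \otimes \QQ$ is spanned by $X_*(R)$ and the simple coroots.
By (d), an element of $\Gamma$ acting trivially on $R$ is then determined by the
permutation it induces on the finite set of simple coroots.

\smallskip
\noindent $(ii) \Longrightarrow (i)$. By \eqref{eq_rad}, a cover which trivializes $F$
splits $\rad(\gG)$.

\smallskip
\noindent $(i) \Longrightarrow (iv)$. A split torus embeds as a group of diagonal
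matrices. Apply Lemma \ref{lem_push}.(2).

\smallskip
\noindent $(ii) \Longrightarrow (iii)$. Over a finite \'etale cover which trivializes
$F$, the group $\gG$ is an inner form of $G$, so it admits an embedding by Lemma
\ref{lem_inner}. Lemma \ref{lem_push}.(2) turns this into an embedding
$\gG \to \GL(\cE)$ over $S$.

\smallskip
\noindent $(iii) \Longrightarrow (iv)$. Restrict a faithful representation to the
radical.

\smallskip
The embedding $\gG \to \GL(\cE)$ just constructed restricts to an embedding of the
closed subgroup $\rad(\gG)$. If $S$ is affine, then
$\cE \oplus \cE_1 \cong \cO_S^{\,n}$ for some vector bundle $\cE_1$ and some $n \geq 1$.
We let $\gG$ act trivially on $\cE_1$ and conclude by Lemma \ref{lem_push}.(1).
\end{proof}

\begin{sremark}\label{rem_rank}
The proof also bounds the representation in terms of $G$ alone. Let $\ell$ be the rank
of $T$ and put $N=|\GL_\ell(\ZZ/3\ZZ)|$. By Minkowski's lemma, a finite subgroup of
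$\GL_\ell(\ZZ)$ injects into $\GL_\ell(\ZZ/3\ZZ)$. The local degrees $|\Gamma_W|$ of the
cover $S'$ therefore divide $N$. Taking $N/d$ copies of $S'$ over the open and closed
locus where its degree is $d$, we get a cover of constant degree $N$ which trivializes
$F$. So every linear form of $G$, over any base, embeds in $\GL(\cE)$ with $\cE$ of
constant rank $N \cdot \rank V$, for $V$ as in the proof of Lemma \ref{lem_inner}. In
particular, the theorem is unchanged if ranks and degrees are required to be constant.
\end{sremark}

\end{document}
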